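\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\oW}{\overline W}
\newcommand{\du}{\,\mathrm du}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\Av}{Av}
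\newcommand{\step}[2]{\par\medskip\noindent\textit{Step~#1.}~#2.\par\noindent}

\begin{document}

\title{From finitely extensible polymer chains to nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cicalese, Gloria and Ruf obtained a hyperelastic model as the thermodynamic limit of a random polymer network whose chain energy and volumetric energy have polynomial growth. We remove the upper growth condition on the chains. Their energy may increase arbitrarily fast, or become infinite at a finite extension, and it need not be convex. The volumetric energy may blow up like any power at zero volume, and for finitely extensible chains it may grow arbitrarily at infinity. We prove convergence of the Helmholtz free energy and a large deviation principle for the Gibbs measures, for all Lipschitz boundary data strictly below the locking threshold of the network. We also identify the zero-temperature limit, with the optimal rate for Lipschitz energies. This covers the untruncated Kuhn--Gr\"un model. Finally, we show that the volumetric energy cannot be arbitrary: if it forbids compression below a positive volume, the limit can be nonlocal, even though both energies are convex functions.
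\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Limited chain extensibility and nonlinear elasticity}

Rubber hardens at large strain because its polymer chains cannot be stretched beyond their contour length. In the model of Kuhn and Gr\"un \cite{KG}, a chain of $N$ monomers that is extended to a fraction $t$ of this length has free energy $\frac N\beta k(t)$ at inverse temperature $\beta$, where
\begin{equation}\label{e.KG}
k(t)=t\vartheta(t)+\log\frac{\vartheta(t)}{\sinh\vartheta(t)}\quad(0\le t<1),\qquad k(t)=+\infty\quad(t\ge1),
\end{equation}
and $\vartheta$ is the inverse of $s\mapsto\coth s-1/s$. The energy of a network is the sum of the chain energies and of a term that penalizes changes of volume.

Building on the work of Koteck\'y and Luckhaus \cite{KL} on periodic lattices, Cicalese, Gloria and Ruf \cite{CGR} proved that the thermodynamic limit of such a network is a hyperelastic material. Both papers assume polynomial upper bounds, and in \cite{CGR} the function $k$ is replaced by a Taylor polynomial. The authors of \cite{CGR} expect at least part of their results to persist when the chain energy blows up at finite extension, and they single out the growth condition on the volumetric term as the more serious obstacle.

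Unbounded energies have been treated in two neighbouring settings. At positive temperature, Sheffield \cite{Sh} considers periodic convex potentials that act on each component separately, and perturbations dominated by them. This includes functions of the Euclidean length under a doubling condition. Lammers and Tassy \cite{LT} consider scalar Lipschitz surfaces. At zero temperature and in the continuum, Duerinckx and Gloria \cite{DG}, extending \cite{Mu,AM}, homogenize nonconvex integrands that are comparable to a convex one and are coercive of order $p>d$. Weaker coercivity is allowed by Ruf and Sch\"affner \cite{RS} for finite convex integrands, and by Aruta, Prinari and Solombrino \cite{APS} under generalized Orlicz growth with a polynomial upper bound. None of these results applies to a thermally fluctuating network of Kuhn--Gr\"un chains.

In this article we extend the main results of \cite{CGR} to such networks, with no convexity assumption and for every coercivity exponent $p>1$. We then show that these results can fail under a hard volumetric constraint.

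\subsection{Discrete free energies and Gibbs measures}

We use the framework of \cite{CGR}. Fix dimensions $d,n$ and constants $r,R,C_0>0$ with $6R<C_0$.

\begin{definition}\label{d.graph}
An admissible graph $G$ consists of a set $\cL\subset\R^d$ of vertices, a set of oriented edges $b=(x,y)$, and a subset $\cL_1\subset\cL$ in general position, such that
\begin{itemize}
\item[(i)] every point of $\R^d$ is within distance $R$ of $\cL_1$, and distinct vertices are at least $r$ apart;
\item[(ii)] all edges are shorter than $C_0$, and any two vertices $x,y$ are joined by a path (of edges of either orientation) contained in $[x,y]+B_{C_0}$.
\end{itemize}
\end{definition}

Throughout, $G$ is a random admissible graph whose law is invariant and ergodic under the shifts by $\Z^d$. For a deformation $u:\cL\to\R^n$ and $b=(x,y)$ we write $\nabla_bu=u(x)-u(y)$. Let $\mathcal C_1(x)$, $x\in\cL_1$, be the Voronoi cells of $\cL_1$, and let $u_{\rm aff}$ be the piecewise affine interpolation of $u$ on the Delaunay tessellation of $\cL_1$. If $n=d$, we set $J_x(u)=\fint_{\mathcal C_1(x)}\det\nabla u_{\rm aff}$.

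Let $U$ be a bounded open set. We write $U^\cL=U\cap\cL$, and $b\subset U$ if both ends of $b$ lie in $U$. We denote by $\cL_1(U)$ the set of $x\in\cL_1$ such that all Delaunay simplices meeting $\mathcal C_1(x)$ lie in $U$. The Hamiltonian of $u:U^\cL\to\R^n$ is
\[
H(U,u)=\sum_{b=(x,y)\subset U}f(x-y,\nabla_bu)+\sum_{x\in\cL_1(U)}|\mathcal C_1(x)|\,W(J_x(u)),
\]
where the second sum is absent if $n\ne d$. Below, $z$ ranges over $r\le|z|\le C_0$.

\begin{hypo}\label{H}
There are Borel functions $g,f_0,w,W_0$ with values in $[0,+\infty]$, and constants $p>1$ and $C,\alpha>0$, such that
\[
f(z,\xi)=g(z,|\xi|)+f_0(z,\xi)\ge\tfrac1C|\xi|^p-C,\qquad W(\lambda)=w(|\lambda|)+W_0(\lambda),
\]
and the following conditions hold.
\begin{itemize}
\item[(i)] The function $g(z,\cdot)$ is nondecreasing. There is a Borel maximal extension $L(z)$, either identically $+\infty$ or with values in $[\frac1C,C]$, such that $g(z,s)=+\infty$ for $s>L(z)$. For each $M\ge2$, the function $g(z,\cdot)$ is bounded and uniformly continuous on $[0,\min\{M,(1-\frac1M)L(z)\}]$, uniformly in $z$.
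\item[(ii)] The function $w$ is nonincreasing, and $s^\alpha(1+w(s))$ is finite and nondecreasing on $(0,\infty)$.
\item[(iii)] The functions $\xi\mapsto a^{-p}f_0(z,a\xi)$ and $\lambda\mapsto a^{-p/d}W_0(a\lambda)$ are bounded and uniformly continuous on the closed unit ball, uniformly in $z$ and $a\ge1$. If $L$ is bounded, $W_0$ may instead be any continuous real-valued function.
\end{itemize}
\end{hypo}

Thus $g$ may be $k(s/L(z))$, the indicator function of a hard constraint, or $e^{e^s}$, and $w$ may be $0$, $\log_+(1/s)$, or any negative power of $s$. For $g=w=0$ we recover the growth conditions of \cite[Hypothesis~1]{CGR}, together with a modulus of continuity that follows from \cite[Hypothesis~2]{CGR}. In that case, and for $\beta<\infty$, Theorems~\ref{t.W}--\ref{t.LDP} below are the results of \cite{CGR} and hold without the modulus.

Let $D$ be a bounded Lipschitz domain, $D_\e=D/\e$, and $\varphi\in\Lip(\R^d,\R^n)$. The states with boundary datum $\varphi$ are
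\[
\cB_\e(D,\varphi)=\{u:D_\e^\cL\to\R^n:\ |u(x)-\tfrac1\e\varphi(\e x)|<1\text{ if }\dist(x,\partial D_\e)\le C_0\}.
\]
The partition function and the Helmholtz free energy are
\[
Z^\beta_{\e,D,\varphi}=\int_{\cB_\e(D,\varphi)}e^{-\beta H(D_\e,u)}\du,\qquad
\mathcal E^\beta_\e(D,\varphi)=-\frac{\log Z^\beta_{\e,D,\varphi}}{\beta|D_\e|},
\]
and we set $\mathcal E^\infty_\e(D,\varphi)=|D_\e|^{-1}\inf_{\cB_\e(D,\varphi)}H(D_\e,\cdot)$. We extend states by $\frac1\e\varphi(\e x)$ to the vertices outside $D_\e$, regard functions on $\cL$ as constant on the Voronoi cells of $\cL$, and put $\Pi_\e u=\e u(\cdot/\e)$. The Gibbs measure $\mu^\beta_{\e,D,\varphi}$ on $L^p(D,\R^n)$ is the image under $\Pi_\e$ of the normalized measure $e^{-\beta H(D_\e,u)}\du$ on $\cB_\e(D,\varphi)$.

With finitely extensible chains the partition function may vanish, so the boundary data have to be restricted.

\begin{definition}
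Given $G$, $D$ and a sequence $\e\downarrow0$, we call $\varphi\in\Lip(\R^d,\R^n)$ \emph{sustainable} if there is $s>1$ such that $\cB_\e(D,s\varphi)$ contains a state of finite energy for all small $\e$ in the sequence.
\end{definition}

Limits involving $\varphi$ are taken along this sequence. Every $\varphi$ with $\Lip(\varphi)<\inf_zL(z)/|z|$ is sustainable, and so is every Lipschitz map if $L\equiv+\infty$. In general, the numbers $s>0$ for which $\cB_\e(D,s\varphi)$ contains a state of finite energy form an interval with endpoints $0$ and $s_\e$. Sustainability means that $\liminf s_\e>1$, while the Gibbs measure does not exist if $s_\e<1$. Hence only the borderline case is left out.

\subsection{Thermodynamic limit}

The first result concerns the linear data $\varphi_\Lambda(x)=\Lambda x$. Quasiconvexity is understood with Lipschitz test functions.

\begin{theorem}\label{t.W}
Assume Hypothesis~\ref{H}. There is a deterministic closed convex neighbourhood $K$ of $0$ in $\R^{n\times d}$, which is the whole space if $L\equiv+\infty$ and is compact otherwise, with the following property. For each $\beta\in(0,\infty]$ there is a deterministic, lower semicontinuous and quasiconvex function $\oW^\beta:\R^{n\times d}\to\R\cup\{+\infty\}$ such that almost surely
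\[
\lim_{\e\downarrow0}\mathcal E_\e^\beta(D,\varphi_\Lambda)=\oW^\beta(\Lambda)
\]
for all bounded Lipschitz domains $D$ and all sustainable $\varphi_\Lambda$. The function $\oW^\beta$ is finite and locally Lipschitz in $\inte K$, is infinite outside $K$, and satisfies $\oW^\beta(\Lambda)\ge\frac1C|\Lambda|^p-C$.
\end{theorem}

The set $K$ depends only on $L$ and on the law of $G$, see \eqref{e.K}. Proposition~\ref{p.affine} gives a formula for $\oW^\beta(\Lambda)$ that is valid for every $\Lambda$. The next two results show that this density governs general boundary data.

\begin{theorem}\label{t.Helm}
Assume Hypothesis~\ref{H} and let $\beta\in(0,\infty]$. Almost surely, for all bounded Lipschitz domains $D$ and all sustainable $\varphi$,
\[
\lim_{\e\downarrow0}\mathcal E^\beta_\e(D,\varphi)=\mathcal E^\beta(D,\varphi):=\min\Big\{\fint_D\oW^\beta(\nabla v):\ v\in\varphi+W^{1,p}_0(D,\R^n)\Big\}<\infty .
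\]
\end{theorem}

Set $\mathcal I^\beta_{D,\varphi}(v)=\fint_D\oW^\beta(\nabla v)-\mathcal E^\beta(D,\varphi)$ for $v\in\varphi+W_0^{1,p}(D,\R^n)$, and $\mathcal I^\beta_{D,\varphi}=+\infty$ elsewhere in $L^p(D,\R^n)$.

\begin{theorem}\label{t.LDP}
Assume Hypothesis~\ref{H} and let $\beta<\infty$. Almost surely, for all bounded Lipschitz domains $D$ and all sustainable $\varphi$, the functional $\mathcal I^\beta_{D,\varphi}$ has compact sublevel sets, and
\[
\liminf_{\e\downarrow0}\frac{\log\mu^\beta_{\e,D,\varphi}(O)}{\beta|D_\e|}\ge-\inf_O\mathcal I^\beta_{D,\varphi},\qquad
\limsup_{\e\downarrow0}\frac{\log\mu^\beta_{\e,D,\varphi}(V)}{\beta|D_\e|}\le-\inf_V\mathcal I^\beta_{D,\varphi}
\]
for all open sets $O$ and all closed sets $V$ in $L^p(D,\R^n)$.
\end{theorem}

\subsection{Zero-temperature limit}

Let $\varrho=\mathbb E|\cL\cap[0,1)^d|$ be the density of vertices.

\begin{theorem}\label{t.zero}
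Assume Hypothesis~\ref{H}. As $\beta\uparrow\infty$, $\oW^\beta\to\oW^\infty$ locally uniformly in $\inte K$. Almost surely, for all $D$ and all sustainable $\varphi$, the functionals $\mathcal I^\beta_{D,\varphi}$ $\Gamma(L^p)$-converge to $\mathcal I^\infty_{D,\varphi}$.

Assume in addition that $w=0$ and that the moduli of continuity in (i) and (iii) are linear (if $L$ is bounded, it suffices for $W_0$ to be locally Lipschitz). Then for every compact set $K'\subset\inte K$, all $\Lambda\in K'$ and all $\beta\ge2$,
\begin{equation}\label{e.rate}
-\frac{C_{K'}}\beta\le\oW^\beta(\Lambda)-\oW^\infty(\Lambda)\le\frac{n\varrho\log\beta+C_{K'}}\beta .
\end{equation}
The coefficient $n\varrho$ cannot be lowered in general.
\end{theorem}

\subsection{Hard volumetric constraints}

One would like to drop the assumptions on $W$ as well, at least for convex $W$, so as to exclude interpenetration. In this generality the results are false.

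\begin{theorem}\label{t.counter}
Let $d=n=2$ and $D=(0,1)^2$. There are a stationary ergodic admissible graph, a function $L$ bounded above and away from zero, and $\lambda_0\in(0,1)$ with the following property. Let $f(z,\xi)=k(|\xi|/L(z))$, let $W:\R\to[0,+\infty]$ be convex and finite exactly on $(\lambda_0,\infty)$, and let $\beta<\infty$. Then the identity is sustainable, but almost surely there is no sequence $\e\downarrow0$ along which $\mu^\beta_{\e,D,\id}$ satisfies the large deviation bounds of Theorem~\ref{t.LDP} with a lower semicontinuous rate functional that has the form $\fint_D\oW(\nabla v)-c$ on $\id+W^{1,p}_0(D,\R^2)$.
\end{theorem}

For infinitely extensible chains, the growth condition on $W_0$ cannot be dropped either (Remark~\ref{r.cav}). We do not settle the case in which $W$ is infinite exactly on $(-\infty,0]$ and the chains are finitely extensible or $p\ge d$.

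\subsection{Application to polymer physics}

As in \cite{CGR}, let a chain with reference vector $z$ consist of $N|z|^2$ monomers of size $N^{-1/2}$. Its energy $\frac N\beta|z|^2k\big(|\xi|/(\sqrt N|z|^2)\big)$ satisfies Hypothesis~\ref{H} with $L(z)=\sqrt N|z|^2$. Theorems~\ref{t.W}--\ref{t.LDP} therefore derive a strain-limiting hyperelastic material from the untruncated model, for any continuous volumetric energy.

Now let $H$ and $\oW^\beta$ correspond to $f(z,\xi)=|z|^2k(|\xi|/|z|^2)$ and a locally Lipschitz $W$. If the volumetric term is scaled like the chains, the physical Hamiltonian is $\frac N\beta H(U,u/\sqrt N)$. By a change of variables in \eqref{e.affine} below, its free energy density at inverse temperature $\beta$ is
\[
\tfrac N\beta\,\oW^N(\Lambda/\sqrt N)-\tfrac{n\varrho}{2\beta}\log N.
\]
Freezing the cross-links gives $\frac N\beta\oW^\infty(\Lambda/\sqrt N)$ instead. By \eqref{e.rate} the difference is $\frac N\beta O(\frac{\log N}N)$, locally uniformly for $\Lambda/\sqrt N\in\inte K$. This extends the justification in \cite{CGR} of the two-temperatures model of \cite{ACG} to the energy \eqref{e.KG}.

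\subsection{Outline of the article}

Section~\ref{s.prel} collects preliminary estimates. Section~\ref{s.patch} contains the main tool, a patching inequality that replaces the interpolation inequality of \cite{KL,CGR}. The density $\oW^\beta$ is constructed in Section~\ref{s.density}, and the theorems are proved in Sections~\ref{s.LDP}--\ref{s.counter}.

We take localized partition functions and the spanning tree estimate from \cite{KL,CGR}. From \cite{Mu,AM,DG} we take the idea of contracting a deformation to make room for gluing, and from \cite{DG} the use of correctors of a convex problem as reference states. It was suggested in \cite{RS} that truncating the full vector field could remove the condition $p>d$ for nonconvex energies; Lemma~\ref{l.cut} does this with a logarithmic cut-off and De Giorgi's slicing. To combine these ideas with entropy we use a random contraction (Lemma~\ref{l.room}), and a volume count that avoids computing the Jacobian of the gluing map.

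\section{Notation and preliminary estimates}\label{s.prel}

Hypothesis~\ref{H} is assumed up to the end of Section~\ref{s.zero}. Constants $c,C>0$ may depend on $d,n,r,R,C_0,f,W$ and, except in Section~\ref{s.zero}, on $\beta$, which we often omit from the notation. We write $|X|$ for volume or cardinality. For $b=(x,y)$ we set $f_b=f(x-y,\cdot)$, and we define $g_b$ and $L_b$ likewise. A deformation is \emph{feasible} in $U$ if $|\nabla_bu|\le L_b$ for all $b\subset U$. Cubes are open and parallel to the axes.

\subsection{Geometric estimates}

By Definition~\ref{d.graph},
\begin{equation}\label{e.path}
|u(x)-u(y)|\le\sum_{b\subset[x,y]+B_{C_0}}|\nabla_bu|,
\end{equation}
and for $x\ne y$ the sum has at most $C|x-y|$ terms.

For $x\in\cL_1$, let $\Sigma_x$ be the set of vertices of the simplices that meet $\mathcal C_1(x)$, and let $\osc_xu$ be the diameter of $u(\Sigma_x)$. Voronoi cells and circumballs have radius at most $R$, so $\Sigma_x\subset\overline B_{3R}(x)$ and $\osc_xu\le\sum_{b\subset B_{2C_0}(x)}|\nabla_bu|$. The quantity $J_x(u)$ is a linear combination, with bounded coefficients, of the signed volumes of boundedly many simplices with vertices in $u(\Sigma_x)$. It is thus a homogeneous polynomial of degree $d$ in $u|_{\Sigma_x}$, invariant under adding constants, with $J_x(\id)=1$ and
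\begin{equation}\label{e.J}
|J_x(u)-J_x(u')|\le C(\osc_xu+\osc_xu')^{d-1}\osc_x(u-u').
\end{equation}

Suppose that $L$ is bounded and $u\in\cB_\e(D,\varphi)$ is feasible. Then $|J_x(u)|\le C$ at distance more than $2C_0$ from $\partial D_\e$, and $|J_x(u)|\le C_\varphi$ everywhere. Multiplying $W_0$ by a cut-off function equal to $1$ on $[-C,C]$ therefore changes $H(D_\e,u)$ by $O(\e^{1-d})$ only. Hence we may and do assume the first alternative of Hypothesis~\ref{H}(iii). In particular,
\begin{equation}\label{e.growth}
f_0(z,\xi)\le C(1+|\xi|^p),\qquad W_0(J_x(u))\le C(1+(\osc_xu)^p).
\end{equation}

The following lemma is a variant of \cite[Lemma~4.1]{CGR}.

\begin{lemma}\label{l.comp}
Let $q>1$ and let $O$ be open. Suppose that $\Pi_\e u_\e$ is bounded in $L^1_{\rm loc}(O)$ and that $A=\liminf\e^d\sum_{b\subset O_\e}|\nabla_bu_\e|^q$ is finite. Then a subsequence converges in $L^q_{\rm loc}(O)$ to some $v$ with $\int_O|\nabla v|^q\le CA$.

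If $u_\e\in\cB_\e(D,\varphi)$ and $H(D_\e,u_\e)\le E\e^{-d}$, then a subsequence of $\Pi_\e u_\e$ converges in $L^p(D)$ to some $v\in\varphi+W_0^{1,p}(D)$ with $\|\nabla v\|_{L^p(D)}\le C_{E,D,\varphi}$.
\end{lemma}

\begin{proof}
Let $\hat u_\e$ be the convolution of the piecewise constant function $u_\e$ with a fixed mollifier. By \eqref{e.path},
\[
|\hat u_\e(y)-u_\e(y)|+|\nabla\hat u_\e(y)|\le C\sum_{b\subset B_C(y)}|\nabla_bu_\e|.
\]
Both claims follow from the theorems of Poincar\'e and Rellich applied to $\e\hat u_\e(\cdot/\e)$. For the second one we take a ball $O\supset\overline D$ and note that $|\nabla_bu_\e|\le C_\varphi$ for $b\not\subset D_\e$.
\end{proof}

\subsection{Estimates on partition functions}

For a Borel set $\cV$ of deformations of $U^\cL$, let
\[
F^\beta(U,\cV)=-\frac1\beta\log\int_\cV e^{-\beta H(U,u)}\du,\qquad F^\infty(U,\cV)=\inf_\cV H(U,\cdot).
\]
For a cube $Q$ of side $\ell\ge1$ and $\kappa\in(0,1]$, let
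\[
\cN(Q,\psi,\kappa)=\Big\{u:\sum_{x\in Q^\cL}|u(x)-\psi(x)|\le\kappa\ell^{d+1}\Big\},\qquad F(Q,\psi,\kappa)=F(Q,\cN(Q,\psi,\kappa)).
\]
The last quantity is nonincreasing in $\kappa$ and does not change if a constant is added to $\psi$. Hence, for some $c_0>0$,
\begin{equation}\label{e.switch}
F(Q,\psi,\kappa)\le F(Q,\psi',\kappa/2)\quad\text{if $\psi-\psi'$ oscillates by at most $c_0\kappa\ell$ on $Q^\cL$}.
\end{equation}

Next comes the tree estimate of \cite{KL} and \cite[Lemma~2.2]{CGR}. For a finite set $X\subset\cL$, we denote by $\partial X$ the set of vertices of $X$ that have a neighbour outside $X$.

\begin{lemma}\label{l.tree}
Let $S\subset X$, $a\in(0,1]$ and $\gamma\ge1$, and fix the values of $u$ on $X\setminus S$. Let $\cV\subset(\R^n)^S$ be a Borel set on which each $u(x)$, $x\in S\cap\partial X$, stays in a ball of radius $\gamma$. Then
\[
\int_\cV\exp\Big(-a\sum_{b\subset X}|\nabla_bu|^p\Big)\du\le(C/a)^{n|S|}\gamma^{n|\partial X|}.
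\]
\end{lemma}

\begin{proof}
Each connected component of $S$ contains a vertex that is adjacent to $X\setminus S$ or belongs to $\partial X$. Choose a spanning tree rooted at this vertex and integrate out the leaves one at a time. Each vertex contributes at most $Ca^{-n/p}$, except for the roots in $\partial X$, which contribute at most $C\gamma^n$.
\end{proof}

Let $(U,\cV)$ be $(Q,\cN(Q,\psi,\kappa))$, or $(D_\e,\cB_\e(D,\varphi))$ with $\e$ small. In the first case we can take $\gamma=\ell^{d+1}$, and $|\partial Q^\cL|\le C\ell^{d-1}$. In the second case we can take $\gamma=1$. We obtain
\begin{equation}\label{e.tight}
\int_\cV e^{-\beta H(U,u)}\du\le e^{C|U|},\qquad F(U,\cV')\ge\tfrac12\inf_{\cV'}H(U,\cdot)-C|U|\quad\text{for }\cV'\subset\cV .
\end{equation}
The second bound follows from the first one at $\beta/2$, and it also holds for $\beta=\infty$.

\subsection{The macroscopic constraint}

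\begin{lemma}\label{l.corr}
There is a closed convex neighbourhood $K$ of $0$, equal to $\R^{n\times d}$ if $L\equiv+\infty$ and compact otherwise, such that:
\begin{itemize}
\item[(a)] For each $\Lambda\in K$ there is a random map $\psi_\Lambda:\cL\to\R^n$ with stationary increments. Almost surely it is feasible and $C(1+|\Lambda|)$-Lipschitz, and $\Pi_\e\psi_\Lambda\to\varphi_\Lambda$ locally uniformly.
\item[(b)] Almost surely, for each $\Lambda\notin K$ there is $\kappa>0$ such that, for every cube $Q$ and all small $\e$, no element of $\cN(Q_\e,\varphi_\Lambda,\kappa)$ is feasible.
\end{itemize}
\end{lemma}

\begin{proof}
If $L\equiv+\infty$ we take $\psi_\Lambda=\varphi_\Lambda$. Let $L$ be bounded. A field $\xi(G,b)$ on edges is stationary if $\xi(G+z,b+z)=\xi(G,b)$ for $z\in\Z^d$, and similarly for fields on vertices. Let $\langle\xi\rangle$ be the expected sum of $\xi$ over the edges starting in $[0,1)^d$. Consider the Hilbert space of stationary $\R^n$-valued edge fields with $\langle|\xi|^2\rangle<\infty$. Let $\mathcal P$ be the closure of the gradients of bounded stationary vertex fields, and let $\mathcal C=\{\xi:|\xi_b|\le L_b\}$. Since $\mathcal C$ is convex and weakly compact, $\mathcal C+\mathcal P$ is closed and convex. So is
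\begin{equation}\label{e.K}
K=\{\Lambda:\ (\nabla_b\varphi_\Lambda)_b\in\mathcal C+\mathcal P\},
\end{equation}
and $K$ contains all small matrices.

\step1{Proof of (a)}
For $\Lambda\in K$ there are $\xi\in\mathcal C$ and bounded stationary fields $\phi_j$ with $\nabla(\varphi_\Lambda+\phi_j)\to\xi$. A subsequence converges almost surely on every edge. Hence $\xi$ has no circulation, and $\xi=\nabla\psi_\Lambda$, where $\psi_\Lambda$ vanishes at a vertex closest to $0$. By \eqref{e.path}, $\psi_\Lambda$ is $C$-Lipschitz.

Let $v$ be a locally uniform subsequential limit of $\Pi_\e\psi_\Lambda$. Lemma~\ref{l.comp} applied to $\psi_\Lambda-\varphi_\Lambda-\phi_j$ and the ergodic theorem give, for every cube $Q$,
\[
\fint_Q|\nabla v-\Lambda|^2\le C\langle|\xi-\nabla(\varphi_\Lambda+\phi_j)|^2\rangle\longrightarrow0 .
\]
Thus $v=\varphi_\Lambda$. This proves (a), and shows that $K$ is bounded.

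\step2{Proof of (b)}
If $\Lambda\notin K$, the Hahn--Banach theorem gives a field $\sigma\perp\mathcal P$ with
\begin{equation}\label{e.dual}
\langle\sigma\cdot\nabla\varphi_\Lambda\rangle>\langle L|\sigma|\rangle .
\end{equation}
This condition is open in $\Lambda$, so countably many $\sigma$ suffice. By stationarity, $\sigma\perp\mathcal P$ means that the divergence of $\sigma$ vanishes almost surely, that is, $\sum_b\sigma_b\cdot\nabla_b\phi=0$ for all finitely supported $\phi$.

Let $u\in\cN(Q_\e,\varphi_\Lambda,\kappa)$ be feasible, and let $\ell$ be the side of $Q_\e$. At distance more than $C_0$ from $\partial Q_\e$, the map $u-\varphi_\Lambda$ is $C_\Lambda$-Lipschitz. For small $\kappa$ and $\e$, averaging over balls of radius $\kappa^{1/(d+1)}\ell$ thus gives $|u-\varphi_\Lambda|\le C_\Lambda\kappa^{1/(d+1)}\ell$ on the concentric cube of side $\ell/2$. Take $\phi=\theta(u-\varphi_\Lambda)$, where $\theta\ge0$ is a fixed bump function rescaled to that cube. Then
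\[
\sum_{b=(x,y)}\theta(x)\big(\sigma_b\cdot\nabla_b\varphi_\Lambda-L_b|\sigma_b|\big)\le C_\Lambda\kappa^{\frac1{d+1}}\sum_{b\subset Q_\e}|\sigma_b| .
\]
By the ergodic theorem, this contradicts \eqref{e.dual} for small $\e$ once $\kappa$ is small enough, independently of $Q$.
\end{proof}

\section{A patching inequality}\label{s.patch}

For $M\ge2$, let $\cT_M(U)$ be the set of $M$-Lipschitz maps $\cL\to\R^n$ that are feasible in $U$. Let $\cT^\circ_M(U)$ consist of those $\chi\in\cT_M(U)$ with $|\nabla_b\chi|\le(1-\frac1M)L_b$ for all $b\subset U$. We write $\Av_{\delta\in\Delta}$ for the arithmetic mean over a finite set $\Delta$.

\subsection{Random contraction}

Let $\rho=\min\{1,\inf L/(4M)\}$, and let $\zeta(x)$, $x\in U^\cL$, be independent and uniformly distributed in $B_\rho\subset\R^n$. Given $\chi\in\cT^\circ_M(U)$ and $u:U^\cL\to\R^n$, we set
\begin{equation}\label{e.udelta}
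u_\delta=(1-\delta)u+\delta(\chi+\zeta).
\end{equation}
The contraction slackens the chains, and the noise keeps the volumes away from zero. A given $\delta$ may increase the singular energy of a given cell considerably, which is why we average over several values of $\delta$.

\begin{lemma}\label{l.room}
For $\eta\in(0,\frac12)$ and $M\ge2$ there are a finite set $\Delta\subset(0,\eta]$ and a constant $C_{\eta,M}$ such that the following holds for all $U,\chi,u$ as above, all $\delta\in\Delta$, $b\subset U$ and $x\in\cL_1(U)$.
\begin{itemize}
\item[(a)] We have
\begin{align*}
f_b(\nabla_bu_\delta)&\le f_b(\nabla_bu)+\eta(1+|\nabla_bu|^p),\\
W_0(J_x(u_\delta))&\le W_0(J_x(u))+\eta(1+(\osc_xu)^p).
\end{align*}
\item[(b)] We have $g_b(|\nabla_bu_\delta|)\le g_b\big((1-\frac\delta{4M})|\nabla_bu|\big)+C_{\eta,M}$.
\item[(c)] There are Borel functions $w_{x,\delta}(u)\in[0,C_{\eta,M}]$ of $u|_{\Sigma_x}$ such that
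\[
\Av_{\delta\in\Delta}w_{x,\delta}(u)\le(1+\eta)w(|J_x(u)|)+\eta,
\]
and with probability at least $e^{-\eta|U^\cL|}$ we have $w(|J_x(u_\delta)|)\le w_{x,\delta}(u)$ for all $x\in\cL_1(U)$ simultaneously.
\end{itemize}
\end{lemma}

\begin{proof}
\step1{Proof of (a) and (b)}
By the choice of $\rho$,
\[
|\nabla_b(\chi+\zeta)|\le m_b:=\min\{C_0M+2,(1-\tfrac1{2M})L_b\}.
\]
If $|\nabla_bu|\ge m_b$, then $|\nabla_bu_\delta|\le|\nabla_bu|$ and $g_b$ does not increase. Otherwise both lengths lie in $[0,m_b]$, where $g_b$ is uniformly continuous, and they differ by at most $2\delta m_b$. For $f_0$ we use Hypothesis~\ref{H}(iii) with $a=C_M(1+|\nabla_bu|)$. For $W_0$ we use it with $a=C_M(1+\osc_xu)^d$, together with \eqref{e.J}. This gives (a) for all small $\delta$.

Next let $m_b'=m_b/(1-\frac1{4M})$. Then $m_b'\le(1-\frac1{4M})L_b$, so $g_b(m_b')\le C_M$. Moreover $|\nabla_bu_\delta|\le(1-\frac\delta{4M})\max\{|\nabla_bu|,m_b'\}$. This gives (b).

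\step2{Lower bounds on the volumes}
Fix $x$. For $\xi:\Sigma_x\to\R^d$ let $\|\xi\|=\max|\xi|$, and set
\[
J=|J_x(u)|,\qquad V(t)=\max_{\|\xi\|\le t}|J_x(u+\xi)-J_x(u)|.
\]
We have
\begin{equation}\label{e.V}
V(t)\ge ct^d,\qquad V(at)\le d^2aV(t)\quad(0<a\le1).
\end{equation}
The first bound holds because, for $\xi(y)=s(y-x)$, the difference is a monic polynomial of degree $d$ in $s$. The second one is Markov's inequality for the derivative of the polynomial $s\mapsto J_x(u+s\xi)-J_x(u)$ on $[-1,1]$.

Now $J_x(u_\delta)=(1-\delta)^dJ_x(u+\xi_\delta)$, where $\xi_\delta=\frac\delta{1-\delta}(\chi-\chi(x)+\zeta)$. Put $t_\delta=(3RM+1)\frac\delta{1-\delta}$. Then $\xi_\delta$ is uniformly distributed on a subset of $\{\|\xi\|\le t_\delta\}$ of relative volume at least $c_M$. We use the inequality of Brudnyi and Ganzburg \cite{BG}: if $P$ is a polynomial of degree at most $d$, $B\subset\R^m$ is a convex body and $E\subset B$ is measurable, then $\sup_B|P|\le(4m|B|/|E|)^d\sup_E|P|$. The maximum of $|J_x(u+\xi)|$ on $\{\|\xi\|\le t_\delta\}$ is at least $\frac12\max\{J,V(t_\delta)\}$. Hence, for $\sigma\in(0,1)$, the event
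\[
|J_x(u+\xi_\delta)|<\sigma\max\{J,V(t_\delta)\}
\]
has probability at most $q=C_M\sigma^{1/d}$.

This event depends only on $\zeta|_{\Sigma_x}$, and $\Sigma_x$ meets at most $C$ other sets $\Sigma_{x'}$. For small $\sigma$ we have $q\le2q(1-2q)^C$. By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, none of these events occurs with probability at least $(1-2q)^{|U^\cL|}$, which is at least $e^{-\eta|U^\cL|}$ for small $\sigma$. In that case, for all $x$,
\[
|J_x(u_\delta)|\ge(1-\delta)^dj_\delta,\qquad j_\delta:=\max\{J-V(t_\delta),\ \sigma J,\ \sigma V(t_\delta)\}.
\]

\step3{Proof of (c)}
Set $w_{x,\delta}(u)=w((1-\delta)^dj_\delta)$. By \eqref{e.V} this is bounded in terms of $\sigma$ and $\delta$. We always have $j_\delta\ge\sigma J$, and $j_\delta\ge(1-\sigma)J$ unless $\sigma J<V(t_\delta)<J/\sigma$. Let $\Delta$ be a geometric progression of ratio $\sigma^2/d^2$. By \eqref{e.V}, the exception occurs for at most one $\delta\in\Delta$. Hypothesis~\ref{H}(ii) now gives
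\[
\Av_{\delta\in\Delta}(1+w_{x,\delta}(u))\le(1-\max\Delta)^{-d\alpha}\Big((1-\sigma)^{-\alpha}+\frac{\sigma^{-\alpha}}{|\Delta|}\Big)(1+w(J)).
\]
It remains to choose $\sigma$ small, then $|\Delta|$ large and $\max\Delta$ small.
\end{proof}

\subsection{A logarithmic cut-off}

The next lemma removes the boundary values and the large values of a function at the same time. It changes each increment by an amount that the contraction can absorb.

\begin{lemma}\label{l.cut}
For $\eta\in(0,1)$ there is $\kappa>0$ with the following property. For every cube $Q$ of side $\ell\ge1/\kappa$ and every $\phi\in\cN(Q,0,\kappa)$ there is $\theta:Q^\cL\to[0,1]$, depending measurably on $\phi$, such that, with $S=\{\theta<1\}$:
\begin{itemize}
\item[(a)] $\theta=0$ within distance $10C_0$ of $\partial Q$, $\theta|\phi|\le\eta\ell$, and $|S|\le\eta|Q|$;
\item[(b)] for each $b\subset Q$ there is $\theta_b\in[0,1]$ with $|\nabla_b(\theta\phi)-\theta_b\nabla_b\phi|\le\eta(1+|\nabla_b\phi|)$;
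\item[(c)] the sum of $|\nabla_b(\theta\phi)|^p$ over the edges $b\subset Q$ that lie in $B_{3C_0}(x)$ for some $x\in S$ is at most $\eta\big(|Q|+\sum_{b\subset Q}|\nabla_b\phi|^p\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathsf d=\dist(\cdot,\partial Q)$ and $\tau=(1+|\phi|)/\mathsf d$. For an edge $b$, let $\hat\tau(b)$ be the maximum of $\tau(x)$ over $x\in Q^\cL$ with $b\subset B_{3C_0}(x)$. Let $A\ge e^{1/\eta}$ and $m\in\mathbb N$ be large, and let $\lambda_1=\min\{\eta,\frac1{10C_0}\}$. Choose the first $\lambda$ among $\lambda_1A^{-2j}$, $0\le j<m$, for which the edges with $\hat\tau(b)\in(\lambda/A,\lambda A]$ carry at most the fraction $1/m$ of $\sum_{b\subset Q}(1+|\nabla_b\phi|^p)$. Let $\theta$ be $1$ where $\tau\le\lambda/A$, be $0$ where $\tau\ge\lambda$, and be affine in $\log\tau$ in between.

Where $\theta>0$ we have $1+|\phi|<\lambda\mathsf d$, which gives the first two claims of (a). At a point of $S$, either $\mathsf d\le\sqrt\kappa\,\ell$ or $1+|\phi|>\lambda_1A^{-2m}\sqrt\kappa\,\ell$. Since $\sum_{Q^\cL}(1+|\phi|)\le C\kappa\ell^{d+1}$, we obtain $|S|\le C\lambda_1^{-1}A^{2m}\sqrt\kappa\,|Q|$. This gives (a), as $\kappa$ is chosen last.

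For (b), name the ends of $b$ so that $|\phi(y)|\le|\phi(x)|$, and take $\theta_b=\theta(x)$. The error is then $|\theta(x)-\theta(y)||\phi(y)|$. If it is nonzero, then $\theta>0$ at one end, so that $\mathsf d\ge9C_0(1+|\phi(y)|)$ at both ends. Hence
\[
|\theta(x)-\theta(y)|\le\frac{|\log\tau(x)-\log\tau(y)|}{\log A}\le\eta\,\frac{|\nabla_b\phi|+1}{1+|\phi(y)|}.
\]

The edges in (c) are those with $\hat\tau(b)>\lambda/A$. By (b) and the choice of $\lambda$, those with $\hat\tau(b)\le\lambda A$ contribute at most $\frac Cm\sum_{b\subset Q}(1+|\nabla_b\phi|^p)$. Suppose that $\hat\tau(b)=\tau(x)>\lambda A$, with $b\subset B_{3C_0}(x)$, and that $y$ is an end of $b$ with $\theta(y)>0$. Then $\mathsf d(x)\ge\mathsf d(y)/2$, so $1+|\phi(x)|\ge\frac A2(1+|\phi(y)|)$. By \eqref{e.path},
\[
|\phi(y)|\le\frac CA|\phi(x)-\phi(y)|\le\frac CA\sum_{b'\subset B_{4C_0}(y)}|\nabla_{b'}\phi|,
\]
and $B_{4C_0}(y)\subset Q$. These edges thus contribute at most $CA^{-p}\sum_{b\subset Q}|\nabla_b\phi|^p$. This proves (c) for large $A$ and $m$.
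\end{proof}

\subsection{Patching free energies}

\begin{proposition}\label{p.patch}
Let $\beta\in(0,\infty]$, $\eta\in(0,1)$ and $M\ge2$. There is a finite set $\Delta\subset(0,\eta]$ such that for every $N\ge2$ there are $\kappa_0>0$ and $C_*\ge1$ with the following property.

Let $\chi\in\cT_M^\circ(U)$ and $\psi\in\cT_N(U)$. Let $Q_i\subset U$ be finitely many (possibly no) disjoint cubes of sides $\ell_i\ge1/\kappa_0$, and set $S_0=U^\cL\setminus\bigcup_iQ_i$ and
\[
\cV_\delta=\Big\{u:\ |u-(1-\delta)\psi-\delta\chi|\le\eta+\frac1N\sum_i\ell_i\mathbf 1_{Q_i}\ \text{ on }U^\cL\Big\}.
\]
Then for all $\kappa\le\kappa_0$, with $F_i=F(Q_i,\psi,\kappa)$,
\begin{equation}\label{e.patch}
\Av_{\delta\in\Delta}F(U,\cV_\delta)\le\sum_i\big(F_i+\eta(|F_i|+|Q_i|)\big)+C_*|S_0| .
\end{equation}
If $\beta=\infty$, one may replace $F^\infty$ on the left by $F^{\beta'}$ for any $\beta'<\infty$, provided that $C_{\eta,M}|U^\cL|/\beta'$ is added on the right.
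\end{proposition}

\begin{proof}
The constants are chosen in the following order. First, $\eta_1=c\eta$, and $\Delta$ is given by Lemma~\ref{l.room} for $(\eta_1,M)$. Next, $C_*$ denotes constants that depend on $\eta_1,M,N$. Then $\eta_2\le1/N$ is chosen small in terms of all of these. Finally, $\kappa_0$ is small and at most the constant of Lemma~\ref{l.cut} for $\eta_2$. We may assume that all $F_i$ are finite. In Steps 1--3 we assume $\beta<\infty$.

\step1{Typical states in one cube}
We drop the index $i$. To each $u\in\cN(Q,\psi,\kappa)$ of finite energy we attach the set $S$ given by Lemma~\ref{l.cut} for $\phi=u-\psi$, and the integer $E\ge1$ with $E-1\le H(Q,u)<E$. There are at most $(C/\eta_2)^{\eta_2|Q|}\le e^{\eta_1|Q|}$ possible sets $S$, and $\sum_EE^{-2}<2$. Hence there is a compact set $A$ of states, all with the same $S$ and $E$, such that
\begin{equation}\label{e.A}
\int_Ae^{-\beta H(Q,u)}\du\ge\frac{e^{-\beta F-\eta_1|Q|}}{4E^2}\ge e^{-\beta F-2\eta_1(E+|Q|)} .
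\end{equation}
Comparing this with \eqref{e.tight} gives
\begin{equation}\label{e.E}
E\le C(|F|+|Q|).
\end{equation}
Let $A'$ be the set of restrictions to $Q^\cL\setminus S$ of the elements of $A$. On $A$ we have $\sum_b|\nabla_bu|^p\le C(E+|Q|)$. By Lemma~\ref{l.tree} with $a=\eta_1$, each fibre of the map $A\to A'$ has volume at most
\[
e^{C\eta_1(E+|Q|)}(C/\eta_1)^{n\eta_2|Q|}\ell^{C\ell^{d-1}}\le e^{C\eta_1(E+|Q|)}.
\]
Since $H\ge E-1$ on $A$, we deduce from \eqref{e.A} that
\begin{equation}\label{e.vol}
\tfrac1\beta\log|A'|\ge E-F-C\eta_1(E+|Q|).
\end{equation}

\step2{Energy of the glued state}
Let $S=S_0\cup\bigcup_iS_i$ and $\mathsf E=\sum_i(E_i+|Q_i|)$, so that $|S|\le|S_0|+\eta_2\mathsf E$. Given $u_i\in A_i$ with cut-offs $\theta_i$, set $\tilde u=\psi+\theta_i(u_i-\psi)$ on $Q_i$ and $\tilde u=\psi$ on the rest of $\cL$. Define $\tilde u_\delta$ by \eqref{e.udelta}. Then $\tilde u_\delta\in\cV_\delta$. We estimate $H(U,\tilde u_\delta)$ on the event of Lemma~\ref{l.room}(c).

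A term of the Hamiltonian that involves no vertex of $S$ involves only vertices of a single $Q_i$, at distance more than $10C_0$ from its boundary, and $\tilde u=u_i$ there. By Lemma~\ref{l.room}(a),(c), the sum of these terms exceeds the corresponding sum for the $u_i$ by at most $C\eta_1\mathsf E+e_\delta$, where
\[
e_\delta=\sum_{x\in\cL_1(U):\,\Sigma_x\cap S=\emptyset}|\mathcal C_1(x)|\big(w_{x,\delta}(\tilde u)-w(|J_x(\tilde u)|)\big).
\]
This is a bounded Borel function of $u'=\tilde u|_{U^\cL\setminus S}\in A':=\prod_iA_i'$.

At most $C|S|$ terms remain. Each of their $w$-parts is at most $C_*$. By \eqref{e.growth}, their $f_0$- and $W_0$-parts sum to at most $C_*|S|+C\sum_b|\nabla_b(\tilde u-\psi)|^p$, where $b$ runs over the edges contained in $B_{3C_0}(x)$ for some $x\in S$. If such an edge has a nonzero increment, then $b\subset Q_i$ and $x\in S_i$ for some $i$. By Lemma~\ref{l.cut}(c), the last sum is therefore at most $C_*\eta_2\mathsf E$.

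For the $g$-parts, put $m_b=\min\{L_b,C_0N\}\ge c$. If $b\subset Q_i$, Lemma~\ref{l.cut}(b) gives
\[
|\nabla_b\tilde u|\le(1+C\eta_2)\max\{|\nabla_bu_i|,m_b\}.
\]
We choose $\eta_2$ so that $(1+C\eta_2)(1-\frac\delta{4M})\le1-\frac\delta{8M}$ for all $\delta\in\Delta$. Lemma~\ref{l.room}(b) then yields
\[
g_b(|\nabla_b\tilde u_\delta|)\le g_b(|\nabla_bu_i|)+g_b\big((1-\tfrac\delta{8M})m_b\big)+C_{\eta_1,M}\le g_b(|\nabla_bu_i|)+C_*.
\]
If $b$ lies in no $Q_i$, then $\tilde u=\psi$ at both ends, and in the same way $g_b(|\nabla_b\tilde u_\delta|)\le C_*$. Altogether, since $C_*\eta_2\le\eta_1$,
\begin{equation}\label{e.glued}
H(U,\tilde u_\delta)\le\mathsf H+e_\delta(u'),\qquad\Av_{\delta\in\Delta}e_\delta(u')\le C\eta_1\mathsf E,
\end{equation}
where $\mathsf H=\sum_iE_i+C\eta_1\mathsf E+C_*|S_0|$.

\step3{Integration}
Let $Y_\delta$ be the function of $u|_{U^\cL\setminus S}$ obtained by integrating $\mathbf 1_{\cV_\delta}e^{-\beta H(U,\cdot)}$ over the values on $S$. Fix $u'\in A'$, and choose any $u_i\in A_i$ that extend it. The restriction of $\tilde u_\delta$ to $S$ is uniformly distributed on a product of balls of radius $\delta\rho$, independently of the other values. Hence, with $\mathbb E_\zeta$ the expectation over $\zeta$,
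\[
\mathbb E_\zeta Y_\delta\big((1-\delta)u'+\delta(\chi+\zeta)\big)\ge|B_{\delta\rho}|^{|S|}e^{-\eta_1|U^\cL|}e^{-\beta(\mathsf H+e_\delta(u'))}.
\]
Neither side depends on the chosen extension. The integral of the left-hand side over $u'\in A'$ is at most $(1-\delta)^{-n|U^\cL|}e^{-\beta F(U,\cV_\delta)}$. By Jensen's inequality,
\[
F(U,\cV_\delta)\le\mathsf H+\fint_{A'}e_\delta-\tfrac1\beta\log|A'|+C\eta_1|U^\cL|+C_*|S|.
\]
We average over $\delta$ and insert \eqref{e.vol} and \eqref{e.glued}. The result is at most $\sum_iF_i+C\eta_1\mathsf E+C_*|S_0|$, and \eqref{e.E} gives \eqref{e.patch}.

\step4{The case $\beta=\infty$}
Take $u_i\in\cN(Q_i,\psi,\kappa)$ with $H(Q_i,u_i)\le E_i:=F_i+1$. By Step~2, the bound \eqref{e.glued} holds on a subset of $\cV_\delta$ of volume at least $(e^{-\eta_1}|B_{\delta\rho}|)^{|U^\cL|}$. Both claims follow.
\end{proof}

\section{The limit free energy density}\label{s.density}

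\subsection{Definition and a local formula}

Let $\Lambda\in K$ and $\kappa\in(0,1]$ be rational. For a box $I\subset\R^d$, set
\[
\sigma_{\Lambda,\kappa}(I)=\inf\Big\{\sum_iF(Q_i,\psi_\Lambda,\kappa)+\frac1\kappa\Big|I\setminus\bigcup_iQ_i\Big|\Big\}.
\]
The infimum is over all finite, possibly empty, families of disjoint cubes in $I$ with rational vertices and sides at least $1/\kappa$. This process is stationary and subadditive by construction, and $-C|I|\le\sigma_{\Lambda,\kappa}(I)\le|I|/\kappa$ by \eqref{e.tight}. By the subadditive ergodic theorem \cite{AK}, there is a constant $m(\Lambda,\kappa)$ such that almost surely
\[
\sigma_{\Lambda,\kappa}(Q_\e)/|Q_\e|\longrightarrow m(\Lambda,\kappa)\qquad\text{for all cubes }Q.
\]
To pass from integer cubes to all cubes, one uses that $\sigma_{\Lambda,\kappa}(I)\le\sigma_{\Lambda,\kappa}(I')+|I\setminus I'|/\kappa$ for $I'\subset I$. We define
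\[
\oW(\Lambda)=\liminf_{(\Lambda',\kappa)\to(\Lambda,0)}m(\Lambda',\kappa)\quad(\Lambda\in K),\qquad\oW(\Lambda)=+\infty\quad(\Lambda\notin K).
\]
This function is lower semicontinuous and bounded below. From now on, ``almost surely'' refers to the event on which all the limits above exist, Lemma~\ref{l.corr}(a) holds for all rational $\Lambda\in K$, and Lemma~\ref{l.corr}(b) holds.

\begin{proposition}\label{p.affine}
Almost surely, for all $\Lambda\in\R^{n\times d}$,
\begin{equation}\label{e.affine}
\oW(\Lambda)=\sup_{\kappa}\inf_Q\liminf_{\e\downarrow0}\frac{F(Q_\e,\varphi_\Lambda,\kappa)}{|Q_\e|}=\sup_{\kappa}\sup_Q\limsup_{\e\downarrow0}\frac{F(Q_\e,\varphi_\Lambda,\kappa)}{|Q_\e|}.
\end{equation}
\end{proposition}

\begin{proof}
\step1{The middle term is at least $\oW(\Lambda)$}
For $\Lambda\notin K$ this is Lemma~\ref{l.corr}(b). Otherwise take rational $\kappa$ and $\Lambda'\in K$ with $|\Lambda'-\Lambda|\le c\kappa$. Let $Q'\subset Q_\e$ be a rational cube that contains the same vertices as $Q_\e$ and satisfies $|Q_\e\setminus Q'|\le1$. For small $\e$, \eqref{e.switch} gives
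\[
F(Q_\e,\varphi_\Lambda,\tfrac\kappa4)\ge F(Q_\e,\psi_{\Lambda'},\tfrac\kappa2)\ge F(Q',\psi_{\Lambda'},\kappa)\ge\sigma_{\Lambda',\kappa}(Q_\e)-\tfrac1\kappa .
\]
So the middle term is at least $m(\Lambda',\kappa)$, and we let $\kappa\downarrow0$.

\step2{The last term is at most $\oW(\Lambda)$}
Assume $\oW(\Lambda)<\infty$, and fix $Q$ and $\kappa_1>0$. Let $\eta$ be small and $N\ge\max\{1/\eta,C(2+|\Lambda|)\}$, and take $\kappa_0,C_*$ from Proposition~\ref{p.patch} with $M=2$. Choose rational $\Lambda'\in K$ and $\kappa\le\min\{\kappa_0,\eta/C_*\}$ with $|\Lambda'-\Lambda|\le\eta$ and $m(\Lambda',\kappa)<\oW(\Lambda)+\eta$. For small $\e$ there are cubes $Q_i\subset Q_\e$ with
\[
\sum_iF(Q_i,\psi_{\Lambda'},\kappa)+\frac1\kappa\Big|Q_\e\setminus\bigcup_iQ_i\Big|\le(\oW(\Lambda)+\eta)|Q_\e|.
\]
By \eqref{e.tight}, the uncovered volume is at most $C_\Lambda\kappa|Q_\e|$. Since also $\sum_i\ell_i^{d-1}\le\kappa|Q_\e|$, the number of uncovered vertices is at most $C_\Lambda\kappa|Q_\e|$.

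We apply \eqref{e.patch} with $U=Q_\e$, $\chi=0$ and $\psi=\psi_{\Lambda'}$. If $\eta$ is small in terms of $\kappa_1$, $\Lambda$ and $Q$, then $\cV_\delta\subset\cN(Q_\e,\varphi_\Lambda,\kappa_1)$ for small $\e$. Using $|F_i|\le F_i+C|Q_i|$, we obtain $F(Q_\e,\varphi_\Lambda,\kappa_1)\le(\oW(\Lambda)+C_\Lambda\eta)|Q_\e|$.
\end{proof}

We fix a constant $C$ such that $\Phi:=\oW+C\ge1$.

\begin{lemma}\label{l.prop}
Let $K'\subset\inte K$ be compact.
\begin{itemize}
\item[(a)] We have $\oW(\Lambda)\ge\frac1C|\Lambda|^p-C$. Each $\oW^\beta$ is bounded on $K'$, and the upper bound is uniform in $\beta\ge1$.
\item[(b)] For $\eta\in(0,1)$ there is a finite set $\Delta\subset(0,\eta]$ such that, for all $\Lambda\in K$ and $\Lambda'\in K'$,
\begin{equation}\label{e.usc}
\Av_{\delta\in\Delta}\oW((1-\delta)\Lambda+\delta\Lambda')\le\oW(\Lambda)+\eta(1+|\oW(\Lambda)|).
\end{equation}
If $\beta=\infty$, one may replace $\oW^\infty$ on the left by $\oW^{\beta'}$, provided that $C_{\eta,K'}/\beta'$ is added on the right.
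\item[(c)] If $L\equiv+\infty$ and the matrices $A_j\in\R^{n\times n}$ satisfy $\sum_j\|A_j\|\le t<1$ in operator norm, then $\Phi(\sum_jA_j\Lambda_j)\le C_t\sum_j\Phi(\Lambda_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
The statements are deterministic, so we may use correctors of irrational matrices. Choose $t_0<1$ with $K'\subset t_0K$. For $\Lambda'\in K'$, the map $\chi=t_0\psi_{\Lambda'/t_0}$ lies in $\cT^\circ_M(Q_\e)$, with $M$ depending only on $K'$. Proposition~\ref{p.patch} with $\psi=\chi$ and no cubes, together with \eqref{e.affine}, gives the upper bounds in (a).

For (b), we apply Proposition~\ref{p.patch} with $\psi=\psi_\Lambda$ and the single cube $Q_1=U=Q_\e$. For small $\e$ we have $\cV_\delta\subset\cN(Q_\e,\varphi_{(1-\delta)\Lambda+\delta\Lambda'},C/N)$. We let $\e\downarrow0$ and then $N\uparrow\infty$, using \eqref{e.switch}, \eqref{e.affine} and the fact that $\Delta$ does not depend on $N$.

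By \eqref{e.affine} and \eqref{e.tight}, for every $\kappa$ and all small $\e$ there is
\begin{equation}\label{e.low}
u\in\cN(Q_\e,\varphi_\Lambda,\kappa)\quad\text{with}\quad H(Q_\e,u)\le C\Phi(\Lambda)|Q_\e|.
\end{equation}
Lemma~\ref{l.comp}, applied along a diagonal sequence, gives $|\Lambda|^p\le C\Phi(\Lambda)$. This completes (a).

For (c), take $u_j$ as in \eqref{e.low} for $\Lambda_j$. We use Lemma~\ref{l.room} on the concentric cube $Q'_\e$ of half the side, with $\eta=(1-t)/3$, $M=2$, $\chi=0$, some $\delta\in\Delta$, and $u=(1-\delta)^{-1}\sum_jA_ju_j$. We have $|\nabla_bu|\le\max_j|\nabla_bu_j|$. Hence Lemma~\ref{l.room}(b),(c) and \eqref{e.growth} give
\[
H(Q'_\e,u_\delta)\le C\sum_jH(Q_\e,u_j)+C_t|Q_\e|
\]
for a set of states $u_\delta$ of volume at least $e^{-C_t|Q_\e|}$. These states lie in $\cN(Q'_\e,\varphi_\Lambda,C\kappa)$ with $\Lambda=\sum_jA_j\Lambda_j$, so \eqref{e.affine} gives (c).
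\end{proof}

\subsection{The upper bound and quasiconvexity}

\begin{proposition}\label{p.upper}
Almost surely the following holds. Let $\chi_\e\in\cT_M^\circ(D_\e)$, with $\Pi_\e\chi_\e\to v_0$ locally uniformly, and let $v\in\Lip(\R^d,\R^n)$ equal $v_0$ outside $D$. For $a>0$, let $\mathcal U_\e$ be the set of $u:D_\e^\cL\to\R^n$ with $|\e u(x)-v(\e x)|\le a$ everywhere and $|u-\chi_\e|\le a$ within distance $C_0$ of $\partial D_\e$. Then
\[
\limsup_{\e\downarrow0}\e^dF(D_\e,\mathcal U_\e)\le\int_D\oW(\nabla v).
\]
\end{proposition}

\begin{proof}
We may assume that the integral is finite, so that $\nabla v\in K$ a.e.\ in $D$.

\step1{A feasible approximation of $v$}
We claim that there is $N_0$, depending only on $M$ and $\Lip(v)$, such that for every $a'>0$ and all small $\e$ there is $\psi_\e\in\cT_{N_0}(D_\e)$ with $|\e\psi_\e(x)-v(\e x)|\le a'$ on $D_\e^\cL$ and $\psi_\e=\chi_\e$ within distance $C_0$ of $\partial D_\e$.

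Let $t<1$ and $s>0$. A smoothed logarithmic cut-off gives $\theta_0\in C_c^\infty(D,[0,1])$ with $\theta_0=1$ where $\dist(\cdot,\partial D)\ge s$, and with $|\nabla\theta_0|\le s/\dist(\cdot,\partial D)$. Let $v'$ be a fine mollification of $v$. Since $v-v_0$ is Lipschitz and vanishes on $\partial D$, we can arrange that $|v'-v|\le s$ and $|\nabla\theta_0||v'-v_0|\le C's$, where $C'$ depends on $M$ and $\Lip(v)$. By convexity, $\nabla v'\in K$ near the support of $\theta_0$.

Using a partition of unity at scale $h$, write $\theta_0=\sum_{i\ge1}\theta_i$, where the $\theta_i\ge0$ are smooth, have bounded overlap and satisfy $|\nabla\theta_i|=O(1/h)$. Choose affine maps $l_i(y)=\Lambda_iy+c_i$, with $\Lambda_i\in K$ rational and $|\Lambda_i|\le C'$, such that $|l_i-v'|=O(h^2)$ on the support of $\theta_i$. Set
\[
\psi_\e=\chi_\e+t\sum_{i\ge1}\theta_i(\e\,\cdot)\big(\psi_{\Lambda_i}+c_i/\e-\chi_\e\big).
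\]
Then $\nabla_b\psi_\e$ is the sum of a remainder and of a convex combination of $\nabla_b\chi_\e$ and the $\nabla_b\psi_{\Lambda_i}$, in which $\nabla_b\chi_\e$ has weight at least $1-t$. As $\e\downarrow0$, the remainder is at most
\[
C_0\sup\Big|\sum_{i\ge1}(l_i-v_0)\otimes\nabla\theta_i\Big|+o(1)\le C_0C's+O(h)+o(1).
\]
We choose $t$ close to $1$, then $s$ small, then $h$ small, so that the remainder is less than $\min\{1,(1-t)\inf L/M\}$. Then $\psi_\e$ is feasible in $D_\e$ and, by \eqref{e.path}, $N_0$-Lipschitz. Finally, $\Pi_\e\psi_\e$ converges uniformly on $D$ to $v_0+t\sum_{i\ge1}\theta_i(l_i-v_0)$, which is as close to $v$ as we wish.

\step2{Patching}
Fix a small $\eta$ and $N\ge\max\{N_0,1/\eta\}$, and take $\kappa_0,C_*$ from Proposition~\ref{p.patch}. By the theorems of Rademacher, Lebesgue and Vitali, there are finitely many disjoint cubes $Q^i\Subset D$, with centres $y_i$ and sides $\ell_i$, such that $|D\setminus\bigcup_iQ^i|\le\eta/C_*$ and, with $\Lambda^i=\nabla v(y_i)$,
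\[
\osc_{Q^i}(v-\varphi_{\Lambda^i})\le\tfrac12c_0\kappa_0\ell_i,\qquad\Big|\oW(\Lambda^i)-\fint_{Q^i}\oW(\nabla v)\Big|\le\eta .
\]
Take $\psi_\e$ from Step~1 with $a'\le\min\{\eta,\frac14c_0\kappa_0\min_i\ell_i\}$. By \eqref{e.switch} and \eqref{e.affine},
\[
\limsup_{\e\downarrow0}\e^dF(Q^i_\e,\psi_\e,\kappa_0)\le|Q^i|\,\oW(\Lambda^i).
\]
We apply \eqref{e.patch} to the cubes $Q^i_\e\subset D_\e$. If $\eta$ is small, then $\cV_\delta\subset\mathcal U_\e$ for small $\e$, and $\limsup\e^dC_*|S_0|\le C\eta$. Letting $\eta\downarrow0$ concludes the proof.
\end{proof}

\begin{lemma}\label{l.qc}
The function $\oW$ is quasiconvex. It is rank-one convex and locally Lipschitz in $\inte K$.
\end{lemma}

\begin{proof}
Let $\phi$ be Lipschitz on $D$ and vanish on $\partial D$, and assume first that $\Lambda\in\inte K$. Fill a unit cube $Q$, up to a null set, with small disjoint copies of $D$, and rescale $\phi$ to each of them. This gives a Lipschitz map $\phi'$ that vanishes outside $Q$, satisfies $|\phi'|\le a$, and whose gradient has the same distribution as $\nabla\phi$. Apply Proposition~\ref{p.upper} on $Q$, with $v=\varphi_\Lambda+\phi'$ and $\chi_\e=t\psi_{\Lambda/t}$ for some $t<1$. Since $\mathcal U_\e\subset\cN(Q_\e,\varphi_\Lambda,Ca)$, letting $a\downarrow0$ in \eqref{e.affine} gives $\oW(\Lambda)\le\fint_D\oW(\Lambda+\nabla\phi)$.

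For general $\Lambda$ we may assume that the right-hand side is finite, so that $\Lambda\in K$ by convexity. We apply the previous case to $(1-\delta)\Lambda$ and $(1-\delta)\phi$, and conclude by \eqref{e.usc} with $\Lambda'=0$ and lower semicontinuity.

Since $\oW$ is locally bounded in the open convex set $\inte K$, testing with laminates shows that it is rank-one convex there. It is then separately convex, and hence locally Lipschitz with a constant controlled by its local bounds.
\end{proof}

\subsection{Approximation by Lipschitz maps}

\begin{lemma}\label{l.dense}
Let $\varphi$ be Lipschitz, and let $v\in\varphi+W_0^{1,p}(D)$ satisfy $\int_D\oW(\nabla v)<\infty$. There are Lipschitz maps $v_j$, equal to $\varphi$ outside $D$, such that $v_j\to v$ in $L^p(D)$ and $\limsup_j\int_D\oW(\nabla v_j)\le\int_D\oW(\nabla v)$.
\end{lemma}

\begin{proof}
If $K$ is compact, $v$ itself is Lipschitz. So let $L\equiv+\infty$, in which case $\oW$ is finite and continuous. By Lemma~\ref{l.prop}(c), for $t<1$,
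\begin{equation}\label{e.shift}
\Phi(tA\Lambda+\Lambda')\le C_{t,m}\Phi(\Lambda)\qquad\text{if }\|A\|\le1\text{ and }|\Lambda'|\le m.
\end{equation}

\step1{A substitute for Jensen's inequality}
Let $\Phi^{**}$ be the convex envelope of $\Phi$. We claim that
\begin{equation}\label{e.jensen}
\Phi(t\Lambda)\le C_t\Phi^{**}(\Lambda)\qquad(0<t<1).
\end{equation}
Let $\Lambda=\sum_{i=0}^{nd}\alpha_i\Lambda_i$ be a convex combination, and choose $a>0$ with $t(1+2an(nd+1))<1$. Let $P_1,\dots,P_n$ be the coordinate projections of $\R^n$. For $\alpha_i<a$ set $\Lambda_{ij}=\frac{\alpha_i}{2a}P_j\Lambda_i$. Since $P_j\Lambda_i$ has rank at most one, rank-one convexity and \eqref{e.shift} give
\[
\Phi(\Lambda_{ij})\le\Phi(0)+\tfrac{\alpha_i}a\Phi(\tfrac12P_j\Lambda_i)\le\Phi(0)+C\tfrac{\alpha_i}a\Phi(\Lambda_i).
\]
We apply Lemma~\ref{l.prop}(c) to the decomposition
\[
t\Lambda=\sum_{\alpha_i\ge a}t\alpha_i\Lambda_i+\sum_{\alpha_i<a}\sum_j2at\,\Lambda_{ij},
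\]
and obtain $\Phi(t\Lambda)\le C_t\sum_i\alpha_i\Phi(\Lambda_i)$. Carath\'eodory's theorem gives \eqref{e.jensen}.

\step2{Truncation and mollification}
Let $\phi=v-\varphi$, extended by zero. Integrating \eqref{e.usc} with $\Lambda=\nabla v$ and $\Lambda'=\nabla\varphi$, we see that it suffices to approximate $\varphi+t\phi$ in energy for each fixed $t<1$.

Let $T_m:\R^n\to\R^n$ be smooth, bounded, $1$-Lipschitz and equal to the identity on $B_m$. By the chain rule and \eqref{e.shift}, $\Phi(\nabla\varphi+t\nabla(T_m\circ\phi))\le C_{t,\varphi}\Phi(\nabla v)$. By dominated convergence we may therefore replace $\phi$ by $T_m\circ\phi$. Now $\phi$ is bounded and, by \eqref{e.shift} again, $\Phi(t_1\nabla\phi)$ is locally integrable for $t_1=t^{1/3}$.

Let $\phi_h=\sum_i\theta_i\,(\phi*\omega^i_h)$. Here $(\theta_i)$ is a finite smooth partition of unity on $\overline D$ adapted to the boundary charts, and the $\omega^i_h$ are mollifiers supported in $B_h$ and shifted so that $\phi_h\in C_c^\infty(D)$. Then $\phi_h\to\phi$ in $W^{1,p}$, and $\nabla\phi_h-\sum_i\theta_i\nabla\phi*\omega^i_h$ is bounded uniformly in $h$. By \eqref{e.shift}, \eqref{e.jensen} and Jensen's inequality,
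\[
\Phi(\nabla\varphi+t\nabla\phi_h)\le C'\Phi^{**}\Big(\sum_i\theta_i\,(t_1\nabla\phi)*\omega^i_h\Big)\le C'\sum_i\Phi(t_1\nabla\phi)*\omega^i_h ,
\]
with $C'$ independent of $h$. The right-hand side is equi-integrable on $D$, so Vitali's convergence theorem concludes the proof.
\end{proof}

\section{Large deviations: Proof of Theorems~\ref{t.W}, \ref{t.Helm} and \ref{t.LDP}}\label{s.LDP}

Fix $\beta\in(0,\infty]$, $D$, and a Lipschitz map $\varphi$. For a Borel set $A\subset L^p(D,\R^n)$, let
\[
\cF_\e(A)=\e^dF\big(D_\e,\{u\in\cB_\e(D,\varphi):\Pi_\e u\in A\}\big).
\]
Let $\cJ^\beta(v)=\int_D\oW^\beta(\nabla v)$ on $\varphi+W_0^{1,p}(D)$, and $\cJ^\beta=+\infty$ elsewhere. In this section $B_a(v)$ denotes a ball in $L^p(D)$.

\begin{lemma}\label{l.lower}
Almost surely, for all $D$, $\varphi$ and $v\in\varphi+W_0^{1,p}(D)$,
\[
\lim_{a\downarrow0}\liminf_{\e\downarrow0}\cF_\e(B_a(v))\ge\cJ(v).
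\]
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $\oW_\eta=\min\{\oW,1/\eta\}-\eta$. By \eqref{e.affine}, for a.e.\ $y\in D$ there is $\kappa(y)>0$ such that
\[
\liminf_{\e\downarrow0}\e^dF(Q_\e,\varphi_{\nabla v(y)},\kappa(y))\ge|Q|\,\oW_\eta(\nabla v(y))\quad\text{for all cubes }Q.
\]
Sobolev maps are differentiable in the $L^1$ sense almost everywhere. By Vitali's theorem there are thus finitely many disjoint cubes $Q^i\Subset D$, with centres $y_i$ and sides $\ell_i$, such that $|D\setminus\bigcup_iQ^i|\le\eta$ and
\[
\int_{Q^i}|v-l_i|\le c\,\kappa(y_i)\ell_i^{d+1},\qquad\oW_\eta(\nabla v(y_i))\ge\fint_{Q^i}\oW_\eta(\nabla v)-\eta ,
\]
where $l_i$ is the affine tangent map of $v$ at $y_i$.

Let $a$ and $\e$ be small, and let $u\in\cB_\e(D,\varphi)$ satisfy $\Pi_\e u\in B_a(v)$. The Voronoi cell of $x$ contains $B_{r/2}(x)$, so the restriction of $u$ to $Q^i_\e$ lies in $\cN(Q^i_\e,l_i(\e\,\cdot)/\e,\kappa(y_i))$. For the same reason, and by the boundary condition, $|u|\le C_{v,\varphi}\e^{-1-d}$ on the set $X$ of remaining vertices. We have $|X|\le C\eta\e^{-d}$, $|\partial X|=O(\e^{1-d})$, and
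\[
H(D_\e,u)\ge\sum_iH(Q^i_\e,u)+\sum_{b\subset X}f_b(\nabla_bu).
\]
Fubini's theorem and Lemma~\ref{l.tree}, neither of which is needed if $\beta=\infty$, give
\[
\liminf_{\e\downarrow0}\cF_\e(B_a(v))\ge\sum_i|Q^i|\,\oW_\eta(\nabla v(y_i))-C\eta .
\]
We let $\eta\downarrow0$ and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.W}, \ref{t.Helm} and \ref{t.LDP}]
Let $\varphi$ be sustainable.

\step1{Closed sets}
Let $V$ be closed and $m<\inf_V\cJ$. By \eqref{e.tight} there is $E$ such that the states with $H>E\e^{-d}$ have free energy at least $m\e^{-d}$. By Lemma~\ref{l.comp}, every sequence of the other states has a cluster point in a fixed $L^p$-compact set $\mathcal K\subset\varphi+W_0^{1,p}(D)$. By Lemma~\ref{l.lower}, the set $V\cap\mathcal K$ is covered by finitely many open balls $O_j$ with $\liminf\cF_\e(O_j)\ge m$. For small $\e$, every state with $\Pi_\e u\in V$ and $H\le E\e^{-d}$ has $\Pi_\e u\in\bigcup_jO_j$, since otherwise there would be a cluster point in $V\cap\mathcal K\setminus\bigcup_jO_j$. Hence
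\begin{equation}\label{e.closed}
\liminf_{\e\downarrow0}\cF_\e(V)\ge\inf_V\cJ .
\end{equation}

\step2{Open sets}
If $L$ is bounded, take $u_\e\in\cB_\e(D,s\varphi)$ of finite energy, with $s>1$, and set $\chi_\e=u_\e/s$. If $L\equiv+\infty$, set $\chi_\e=\varphi(\e\,\cdot)/\e$ and $s=2$. In both cases \eqref{e.path} shows that $\chi_\e\in\cT^\circ_M(D_\e)$ for some $M$, and $|\chi_\e-\varphi(\e\,\cdot)/\e|<1/s$ within distance $C_0$ of $\partial D_\e$. Every subsequence has a further subsequence along which $\Pi_\e\chi_\e$ converges locally uniformly, to a limit that equals $\varphi$ outside $D$. For $a<1-1/s$, the sets $\mathcal U_\e$ of Proposition~\ref{p.upper} lie in $\cB_\e(D,\varphi)$. That proposition and Lemma~\ref{l.dense} therefore give, for every open set $O$,
\begin{equation}\label{e.open}
\limsup_{\e\downarrow0}\cF_\e(O)\le\inf_O\cJ .
\end{equation}

\step3{Conclusion}
Lemma~\ref{l.lower} and \eqref{e.open} show that $\cJ$ is lower semicontinuous at each point of $\varphi+W_0^{1,p}(D)$. By coercivity, its sublevel sets are compact. Applying \eqref{e.closed} and \eqref{e.open} to the whole space gives $|D|\,\mathcal E^\beta_\e(D,\varphi)\to\min\cJ$. The limit is finite, by Proposition~\ref{p.patch} with $\psi=\chi=\chi_\e$, no cubes, and $\eta<1-1/s$. This proves Theorem~\ref{t.Helm}. Theorem~\ref{t.LDP} follows from the identity
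\[
\frac{\log\mu^\beta_{\e,D,\varphi}(A)}{\beta|D_\e|}=\mathcal E^\beta_\e(D,\varphi)-\frac{\cF_\e(A)}{|D|}.
\]
For $\varphi=\varphi_\Lambda$, Lemmas~\ref{l.qc} and \ref{l.dense} give $\min\cJ=|D|\,\oW(\Lambda)$. Together with Lemmas~\ref{l.corr}, \ref{l.prop}(a) and \ref{l.qc}, this proves Theorem~\ref{t.W}.
\end{proof}

\section{Zero-temperature limit: Proof of Theorem~\ref{t.zero}}\label{s.zero}

In this section constants do not depend on $\beta\ge2$.

\step1{Convergence}
The first bound of \eqref{e.tight} at inverse temperature $1$ gives, for $\cN=\cN(Q,\psi,\kappa)$,
\[
\int_\cN e^{-\beta H}\du\le e^{-(\beta-1)\inf_\cN H+C|Q|}.
\]
By \eqref{e.affine},
\begin{equation}\label{e.below}
\oW^\beta\ge(1-\tfrac1\beta)\oW^\infty-\tfrac C\beta .
\end{equation}
By this bound and Lemma~\ref{l.prop}(a), the rank-one convex functions $\oW^\beta$ are locally equibounded in $\inte K$, and hence locally equi-Lipschitz. Lemma~\ref{l.prop}(b) with $\Lambda'=0$ then gives $\oW^\beta\le\oW^\infty+C_{K'}\eta+C_{\eta}/\beta$ on every compact set $K'\subset\inte K$. This proves the locally uniform convergence.

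The bound \eqref{e.below} and the lower semicontinuity of $\cJ^\infty$ give equicoercivity and the $\Gamma$-liminf inequality for $\cJ^\beta$. For the recovery sequence we need $v_1\in\varphi+W^{1,p}_0(D)$ whose gradient takes values in a compact subset of $\inte K$. If $L\equiv+\infty$, take $v_1=\varphi$. Otherwise $s'\varphi$ is sustainable for some $s'>1$, and we divide a minimizer for $\mathcal E^\infty(D,s'\varphi)$ by $s'$. If $\cJ^\infty(v)<\infty$, then by Lemma~\ref{l.prop}(b) there is, for all $\eta$ and $\beta$, some $\delta\le\eta$ with
\[
\cJ^\beta((1-\delta)v+\delta v_1)\le(1+\eta)\cJ^\infty(v)+(\eta+C_{\eta,v_1}/\beta)|D|.
\]
Letting $\eta\downarrow0$ slowly as $\beta\uparrow\infty$ gives a recovery sequence. Thus $\cJ^\beta$ $\Gamma$-converges to $\cJ^\infty$, the minima converge, and the rate functionals $\Gamma$-converge.

\step2{The rate}
The lower bound in \eqref{e.rate} follows from \eqref{e.below}. Under the additional assumptions, Step~1 of the proof of Lemma~\ref{l.room}, with $M=2$ and $\chi=0$, gives part (a) of that lemma with $\eta=C\delta$ for all $\delta\le\frac12$. (If $L$ is bounded we may assume $p\ge d$, so that the truncated $W_0$ has a linear modulus in Hypothesis~\ref{H}(iii).)

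Let $Q$ be centred at $0$, and let $Q_{\e'}$ be obtained by removing a layer of width $2C_0$ from $Q_\e$. Take $\delta=1/\beta$, and let $u$ almost minimize $H(Q_\e,\cdot)$ on $\cN(Q_\e,\varphi_\Lambda,\kappa)$. For every $\zeta$,
\[
H(Q_{\e'},u_\delta)\le(1+C\delta)H(Q_\e,u)+C\delta|Q_\e|.
\]
The states $u_\delta$ fill a subset of $\cN(Q_{\e'},\varphi_{(1-\delta)\Lambda},C\kappa)$ of volume $|B_{\rho/\beta}|^{|Q_{\e'}^\cL|}$. By \eqref{e.affine} and the ergodic theorem,
\[
\oW^\beta\big((1-\tfrac1\beta)\Lambda\big)\le(1+\tfrac C\beta)\oW^\infty(\Lambda)+\frac{n\varrho\log\beta+C}\beta .
\]
The equi-Lipschitz bound of Step~1 now gives \eqref{e.rate}.

Finally, let $f(z,\xi)=|\xi|+|\xi|^2$ and $W=0$, so that $\oW^\infty(0)=0$. In the tree argument of Lemma~\ref{l.tree}, applied to $\cB_\e(Q,0)$, all but $O(\e^{1-d})$ vertices contribute a factor at most $C\beta^{-n}$. Hence $\oW^\beta(0)\ge(n\varrho\log\beta-C)/\beta$, so the coefficient is optimal. \qed

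\section{Hard volumetric constraints: Proof of Theorem~\ref{t.counter}}\label{s.counter}

Upper bounds on lengths and a lower bound on area together produce almost rigid bodies. We use them to build rows of coupled wheels with two stable positions. One position lets a layer shear to the left, and the other lets it shear to the right.

\step1{The network}
Let $\rho=\frac1{10}$. We call \emph{bodies} the wheels $B_{1/8}(c)$, $c\in\Z^2$, and the perforated strips
\[
\{|y_2-j|<\tfrac25\}\setminus\bigcup_{c\in\Z^2}\overline B_{1/5}(c),\qquad j\in\Z .
\]
On each wheel we mark the point $p_c=c-\rho e_1$.

Let $T_+=\id$. Let $T_-$ rotate each circle of radius $t\le\frac15$ about each $c\in\Z^2$ by an angle that is a fixed smooth function of $t$, equal to $\pi$ for $t\le\frac18$ and to $0$ near $\frac15$. Elsewhere let $T_-=\id$. Let $m$ be smooth, with $m(t+1)=m(t)+1$ and $m=0$ on $[-\frac25,\frac25]$. The smooth maps
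\[
\Psi_{\pm,\gamma}(x)=T_\pm(x)+\gamma\,m(x_2)e_1
\]
have Jacobian $1$ and are rigid on each body. Set $A=2+2\sup_{\pm,|\gamma|\le1}\Lip(\Psi_{\pm,\gamma})$.

Let $\delta>0$ be small, and let $h\le\delta^2$ with $1/h\in20\mathbb N$. Move the points $y\in h\Z^2$ independently to points $\bar y$ that are uniformly distributed in $B_{h/100}(y)$, and let $\cL=\cL_1=\{\bar y\}$. This set is almost surely in general position, and its Delaunay triangles are halves of the perturbed squares. We join $\bar y$ and $\bar y'$ by an edge in the following cases:
\begin{itemize}
\item[(E1)] $|y-y'|=\sqrt5\,h$;
\item[(E2)] $|y-y'|=h$ and $[y,y']$ lies in a body;
\item[(E3)] $(y,y')$ is $(c,c\pm\frac14e_1)$ or $(p_c,c\pm\frac14e_2)$;
\item[(E4)] $(y,y')$ is $(p_c,p_{c+e_1})$ or $(p_c,c+e_2)$.
\end{itemize}
Nearest neighbours are joined by three edges of type (E1). Hence the graph is admissible with $r=h/2$, $R=h$ and $C_0=2$, and it is stationary and ergodic. We set $L(z)=A|z|$ for $2h\le|z|\le3h$, which concerns exactly the edges (E1), and $L(z)=(1+\delta)|z|$ otherwise. Finally, $\lambda_0=1-\delta$. The identity is sustainable, with $s=1+\delta/2$.

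\step2{Each wheel has two positions}
For a deformation $u$ and $c\in\Z^2$, put
\[
a_c=u(\overline{c+e_1})-u(\bar c),\qquad b_c=u(\overline{c+e_2})-u(\bar c),\qquad q_c=u(\bar p_c)-u(\bar c).
\]
We claim that for every $\eta>0$ the following holds if $\delta$ is small enough. Whenever $u$ has finite energy in $B_{10}(c)$, there is a sign $s_c$ such that
\begin{equation}\label{e.wheel}
\big||a_c|-1\big|\le\eta,\qquad|a_{c+e_1}-a_c|\le\eta,\qquad|q_c+s_c\rho\,a_c|\le\eta .
\end{equation}

Otherwise there are counterexamples with $c=0$ and $\delta\to0$. By (E1), their interpolations are equi-Lipschitz on $B_6$. After subtracting constants, a subsequence converges uniformly to a map $u$. By (E2), $|\partial_1u|\le1$ and $|\partial_2u|\le1$ on the bodies. The volumetric constraint and the weak continuity of the Jacobian give $\det\nabla u\ge1$. Hence $\nabla u\in SO(2)$ a.e.\ on the bodies, and by Liouville's theorem $u$ is rigid on each connected open subset of a body.

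After a rigid motion, $u=\id$ on the part $|y_1|<4$ of the strip $j=0$. The first edges in (E3) give $|u(c)-c\mp\frac14e_1|\le\frac14$, so $u(c)=c$ for $c=0,e_1,2e_1$. Since the wheel is rigid, $|u(p_0)|=\rho$. The other edges in (E3) give $|u(p_0)\mp\frac14e_2|^2\le\rho^2+\frac1{16}$, so $u(p_0)\cdot e_2=0$. Thus $u(p_0)=\pm\rho e_1$, and \eqref{e.wheel} holds along the subsequence. This is a contradiction.

For small $\eta$ the sign $s_c$ is unique. For small $\delta$, the edges (E4) give
\begin{equation}\label{e.signs}
s_c\le s_{c+e_1},\qquad|b_c+s_c\rho\,a_c|\le\sqrt{1+\rho^2}+2\eta .
\end{equation}
Indeed, if $s_c=1$ and $s_{c+e_1}=-1$, the first of these edges would be stretched to length at least $1+2\rho-C\eta$.

\step3{A deformation that cannot be reached}
Let $y^+=(\frac14,\frac12)$ and $y^-=(\frac34,\frac12)$. Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\frac18,\infty)$, with $|t\theta'(t)|\le\delta^2$. Set
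\[
\gamma_\pm(y)=\mp2\rho\,\theta(|y-y^\pm|),\qquad\phi_\pm(y)=\gamma_\pm(y)(y_2-\tfrac12)e_1,
\]
and let $v_\pm=\id+\phi_\pm$ and $v_*=\id+\phi_++\phi_-$. We claim that some ball about $v_*$ has Gibbs measure zero for all small $\e$.

Otherwise there are states of finite energy with $\Pi_\e u_\e\to v_*$ along a sequence, and the convergence is locally uniform by (E1). Let $Q^\pm$ be small congruent squares centred at $y^\pm$ on which $\gamma_\pm=\mp2\rho$. Let $\langle\cdot\rangle_\pm$ be the mean over $c\in\Z^2\cap Q^\pm_\e$. By telescoping, $\langle a_c\rangle_\pm\to e_1$ and $\langle b_c\rangle_\pm\to e_2\mp2\rho e_1$. Since $|a_c|\le1+\eta$, it follows that $\langle|a_c-e_1|^2\rangle_\pm\le4\eta$ for small $\e$. We take the scalar product of $b_c+s_c\rho a_c$ with $e_2\mp\rho e_1$, average, and use \eqref{e.signs}. This gives
\[
1+2\rho^2\mp\rho^2\langle s_c\rangle_\pm\le1+\rho^2+C\sqrt\eta ,
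\]
with $C$ universal. We fix $\eta$ so small that this forces $\langle s_c\rangle_+>0>\langle s_c\rangle_-$. But $Q^+$ lies to the left of $Q^-$ and meets the same rows, and $s_c$ is nondecreasing along rows. This is a contradiction.

\step4{Deformations that can be reached}
Set
\[
u_\e(x)=T_\pm(x)+\gamma_\pm(\e x)\big(m(x_2)-\tfrac1{2\e}\big)e_1 .
\]
Then $\Pi_\e u_\e\to v_\pm$ uniformly, and $|u_\e(x)-x|\le\frac25$ near $\partial D_\e$. For small $\e$, the second derivatives of $u_\e$ are bounded by a universal constant. Moreover, on each ball of radius $3$, the map $u_\e-\Psi_{\pm,\gamma}$ is $\delta^2$-Lipschitz for some $\gamma$ with $\pm\gamma\in[-2\rho,0]$.

The map $\Psi_{\pm,\gamma}$ preserves the distance between the points of each pair in (E2)--(E4), except for the pair $(p_c,c+e_2)$. For that pair the distance becomes $\sqrt{1+(\gamma\pm\rho)^2}\le\sqrt{1+\rho^2}$. Since $h\le\delta^2$, every $u$ with $|u-u_\e|\le\delta^2h$ on $D_\e^\cL$ therefore satisfies
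\[
|J_x(u)-1|\le C\delta^2,\qquad|\nabla_bu|\le\begin{cases}\frac A2|x-y|&\text{on the edges (E1),}\\(1+C\delta^2)|x-y|&\text{on the other edges,}\end{cases}
\]
with $C$ universal. For small $\delta$, these $u$ belong to $\cB_\e(D,\id)$ and have energy $O(\e^{-2})$. The bound \eqref{e.tight} uses only the coercivity of $f$, so $\log Z^\beta_{\e,D,\id}\le O(\e^{-2})$. Hence there is $C'$ such that
\[
\liminf_{\e\downarrow0}\e^2\log\mu^\beta_{\e,D,\id}(B)\ge-C'
\]
for every $L^p$-ball $B$ centred at $v_+$ or $v_-$. The choice $u_\e=\id$ gives the same bound for balls centred at $\id$.

\step5{Conclusion}
Suppose that the large deviation bounds hold along some sequence, with a lower semicontinuous rate functional $\mathcal I$. By Step~4, $\mathcal I$ is finite at $\id$, $v_+$ and $v_-$. By Step~3, $\mathcal I(v_*)=+\infty$. Since $\phi_+$ and $\phi_-$ have disjoint supports, an integral functional would satisfy
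\[
\mathcal I(v_*)=\mathcal I(v_+)+\mathcal I(v_-)-\mathcal I(\id)<\infty .
\]
This proves the theorem. \qed

\begin{remark}\label{r.cav}
Cavitation, as in Ball and Murat \cite{BM}, gives a second obstruction. Let $n=d$ and $f(z,\xi)=|\xi|^p$ with $p<d$. Let $W$ be locally bounded on $(0,\infty)$ and satisfy $W(\lambda)\ge\lambda/C-C$. Then no function $\oW$ satisfies the limit formulas of both Theorem~\ref{t.W} and Theorem~\ref{t.Helm}.

Indeed, the states with $|u-\varphi_\Lambda|\le c(1+|\Lambda|)^{-d}$ show that $\oW(\Lambda)\le C(1+|\Lambda|^p)$ whenever $\det\Lambda=1$. On the other hand, the Jacobian is a null Lagrangian, so on $\cB_\e(D,\varphi_\Lambda)$ we have
\[
\sum_{x\in\cL_1(D_\e)}|\mathcal C_1(x)|J_x(u)=|D_\e|\det\Lambda+O(\e^{1-d}).
\]
By \eqref{e.tight}, $\oW(t\,\mathrm{Id})\ge t^d/C-C$ for $t\ge1$. On the unit ball, the map $v(y)=(|y|^d+t^d-1)^{1/d}y/|y|$ has boundary values $ty$, Jacobian $1$, and $\int|\nabla v|^p\le Ct^p$. Theorem~\ref{t.Helm} would then give $t^d\le C(1+t^p)$, which is false for large $t$.
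\end{remark}

\end{document}
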